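# Ranks of Gram matrices of m-sequences over every finite field: exact and joint distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Tang, Fan and Zhou determined the rank distribution of the Gram matrices of a binary m-sequence. We determine it over every finite field, which proves their conjectures for $q=3$ and $q=5$. We then find the joint distribution of consecutive ranks, with an explicit square-root error term. This is new even for $q=2$, where an exact Kloosterman-sum formula shows that the exponent in the error is optimal. The same laws hold in short intervals.

## 1. Results

Let $q$ be a prime power and $n\ge2$, with $(q,n)\ne(2,2)$. Put
$$F=\mathbb F_q,\qquad K=\mathbb F_{q^n},\qquad N=q^n-1,\qquad e=\gcd(2,q-1).$$
Let $s_j=\mathrm{Tr}_{K/F}(\lambda\alpha^j)$ be an m-sequence, with $\alpha$ primitive and $\lambda\ne0$. Define
$$G_t=(s_{i+j})_{0\le i<n,\ 0\le j<t},\qquad r(t)=\operatorname{rank}G_tG_t^\top,\qquad c(t)=n-r(t).$$
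These functions have period $N/e$ (see §2), and we extend them to $\mathbb Z$. For $n\le t\le N/(q-1)$, the matrix $G_t$ generates a punctured simplex code whose hull has dimension $c(t)$.

### Previously known results

To my knowledge, the best previous results are those of Liu, Tang, Fan and Zhou [LTFZ], all for $q=2$. Their main theorem says that the ranks $0$, $1$, $d$ (for $2\le d<n$) and $n$ occur $1$, $2$, $2^{d-1}$ and $2^{n-1}-2$ times per period. They also show that $c$ avoids the words $101$ and $jj$ for $j\ge1$, and they count the local minima of $r$.

They conjecture formulas for $q=3$ and $q=5$ on the *simplex range* $1\le t\le N/(q-1)$, and ask whether there is a common pattern for all $q$.

### New results

**Theorem 1 (exact distribution).** Let $A_d=\#\{1\le t\le N/e: r(t)=d\}$. Then $A_0=1$. If $q$ is even, then
$$A_1=q,\qquad A_d=q^d-q^{d-1}\quad(2\le d<n),\qquad A_n=q^n-q^{n-1}-2.$$
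If $q$ is odd, then
$$A_d=\frac{q-1}{q+1}\bigl(q^d-(-1)^d\bigr)\quad(1\le d<n),\qquad A_n=\frac{q-1}{2(q+1)}\bigl(q^n-(-1)^n\bigr)-1.$$
Both conjectures of [LTFZ] hold.

To state the joint law, define, for $j\ge1$,
$$\nu(0,0)=q+1-e,\qquad \nu(0,1)=e,\qquad \nu(j,j-1)=q,\qquad \nu(j,j+1)=1,$$
with $\nu=0$ otherwise. Put $\pi_0=(q-1)/(q-1+e)$ and $\pi_j=e\pi_0q^{-j}$. Give words of nonnegative integers the probability
$$\Pr(c_0\cdots c_m)=\pi_{c_0}\,\frac{\nu(c_0,c_1)}{q+1}\prod_{i=1}^{m-1}\frac{\nu(c_i,c_{i+1})-\mathbf 1[c_{i+1}=c_{i-1}]}{q}.\tag{1}$$
For a set $W$ of words of length $m+1$, write $C_W(I)$ for the number of $t\in I$ with $c(t)\cdots c(t+m)\in W$.

**Theorem 2 (joint distribution).** For all $m\ge1$ and all such $W$,
$$\bigl|C_W([1,N])-N\Pr(W)\bigr|\le 4\sqrt{\Pr(W)}\;q^{(n+m-1)/2}+2.$$
Words of probability zero never occur.

Thus the law of $m+1$ consecutive coranks approaches (1) in total variation whenever $n-m\to\infty$.

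A *full-rank run of length $\ell$* is an occurrence of the word $1\,0^\ell\,1$. Let $\rho_\ell$ be the number of these modulo $N$. For $q=2$ and $\ell\ge2$ we have $\Pr(1\,0^\ell\,1)=2^{-\ell}/3$. So Theorem 2 gives an analogue of Golomb's run property:
$$\Bigl|\rho_\ell-\frac{N}{3\cdot2^{\ell}}\Bigr|\le\frac4{\sqrt3}\,2^{n/2}+2 .$$
In particular, every length $2\le\ell\le n/2-4$ occurs.

**Theorem 3 (an exact error term).** Let $q=2$ and $\mathrm{Kl}(a)=\sum_{y\in K^*}(-1)^{\mathrm{Tr}(y+a/y)}$. Then
$$\rho_2=\frac{2^n+(-1)^n\bigl(5-3\,\mathrm{Kl}(\alpha+\alpha^{-1})\bigr)}{12}.$$
As $n\to\infty$ through primes, the root mean square of $\rho_2-N/12$ over primitive $\alpha$ is $(\frac14+o(1))2^{n/2}$. Hence the exponent $n/2$ in Theorem 2 cannot be lowered in general.

**Theorem 4 (short intervals).** Let $I$ be an interval of at most $N$ integers.

(a) For $0\le j\le n$ and $\varepsilon>0$,
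$$\#\{t\in I:c(t)=j\}=\pi_j|I|+O_{q,\varepsilon}\bigl(q^{(1/2+\varepsilon)n}\bigr).$$

(b) Uniformly in $m\ge1$ and $W$,
$$C_W(I)=\Pr(W)|I|+O_q\bigl(n^{3/2}q^{(7n+m)/8}\bigr).$$

This gives the common pattern on the simplex range for every $q$. An exact formula depending only on $q$ and $n$ is impossible on that range in general. For example, take $q=17$ and $n=2$. Direct computation shows that rank $1$ occurs in $[1,18]$ at $t=1,8,12,14,17$ for the primitive polynomial $z^2-z+3$, but at $t=1,7,13,17$ for $z^2-6z+3$.

### Sources of the ideas

Section 2 adapts the matrix reduction, root counting and generating functions of [LTFZ]. Its Lemma 6 is a finite-field version of the classical link between singular Pick matrices and Blaschke products.

The main new step is to identify $c(t)$ with the splitting type of a vector bundle moving along a Bruhat–Tits tree. The dictionary between bundles and trees is from [Se]. The equidistribution argument follows the method of Hecke points [COU]; compare [EMV]. The amplification in §6 is Venkatesh's [Ve]. The automorphic form in §5 is the $\mathrm{PGL}_2$ case of the one studied in [HNY]. External theorems are stated where they are used.

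## 2. The exact distribution

For $x\in K$ write $x_i=x^{q^i}$, $0\le i<n$. Since $1+q^i<N$, the elements $\alpha$ and $\alpha^{-1}$ are not conjugate. So we may define
$$M(x)=\Bigl(\frac{1-x_ix_j}{1-\alpha_i\alpha_j}\Bigr)_{0\le i,j<n}.$$
Expanding the trace writes $G_t$ as an invertible matrix times $(\alpha_i^{\,j})_{i<n,\,j<t}$. Summing geometric series gives $r(t)=\operatorname{rank}M(\alpha^t)$.

We have $M(-x)=M(x)$, and $M(1/x)$ is obtained from $M(x)$ by scaling rows and columns. Hence
$$r(t+N/e)=r(t)=r(-t).\tag{2}$$

Let $H(x)$ be the $F$-space of pairs $(a,b)$ of polynomials of degree less than $n$ satisfying
$$b(\alpha)=x\,a(\alpha),\qquad a(\alpha^{-1})=x\,b(\alpha^{-1}).\tag{3}$$

**Lemma 5.** $\dim\ker M(x)=\dim H(x)$.

*Proof.* Extend scalars to $K$. Then (3) becomes $b(\alpha_i)=x_ia(\alpha_i)$ and $a(\alpha_i^{-1})=x_ib(\alpha_i^{-1})$ for all $i$. Let $f$ be the minimal polynomial of $\alpha$. By partial fractions, the solutions of the first $n$ equations are parametrized bijectively by $y\in K^n$ through
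$$\frac af=\sum_j\frac{y_j}{z-\alpha_j},\qquad \frac bf=\sum_j\frac{x_jy_j}{z-\alpha_j}.$$
The value of $(a-x_ib)/f$ at $\alpha_i^{-1}$ is $\alpha_i(M(x)y)_i$. So the remaining equations say $M(x)y=0$. ∎

For $a\in F(z)$ put $\bar a(z)=a(1/z)$. Call $B\in F(z)$ *inner* if $B\bar B=1$. The degree of a rational function is the larger of the degrees of its numerator and denominator in lowest terms.

**Lemma 6.** For $0\le d<n$, the map $B\mapsto B(\alpha)$ is a bijection from the inner functions of degree $d$ onto $\{x\in K^*:\operatorname{rank}M(x)=d\}$.

*Proof.* Let $(a,b),(a',b')\in H(x)$. The polynomial $ab'-a'b$ has degree at most $2n-2$ and vanishes at the $2n$ points $\alpha_i^{\pm1}$, so it is zero. The space $H(x)$ is stable under $(a,b)\mapsto z^{n-1}(\bar b,\bar a)$, so in particular $a\bar a=b\bar b$. Thus all nonzero elements of $H(x)$ have the same ratio $B=b/a$. This ratio is inner, has degree less than $n$, and satisfies $B(\alpha)=x$.

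Conversely, let $B=b_0/a_0$ be inner of degree $d<n$, in lowest terms, and put $x=B(\alpha)\in K^*$. Then $(a_0,b_0)\in H(x)$. Hence $x$ determines $B$, and
$$H(x)=\{(ha_0,hb_0):\deg h<n-d\}.$$
Now apply Lemma 5. ∎

*Proof of Theorem 1.* Let $\mathfrak d$ be a divisor on the projective $z$-line. A function $B$ with divisor $\bar{\mathfrak d}-\mathfrak d$ exists, is finite and nonzero at $1$, and satisfies $B\bar B=B(1)^2$. So exactly $e$ of its scalar multiples are inner. Therefore inner functions of degree $d$ correspond $e$-to-one to effective divisors $\mathfrak d$ of degree $d$ disjoint from $\bar{\mathfrak d}$.

Every effective divisor $\mathfrak a$ is uniquely the sum of such a $\mathfrak d$ and an invariant effective divisor, namely $\min(\mathfrak a,\bar{\mathfrak a})$. An invariant effective divisor is uniquely the sum of an effective pullback under $z\mapsto z+1/z$ and a subset of the $e$ points $\pm1$.

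Effective divisors have generating function $1/((1-u)(1-qu))$. The invariant ones therefore have generating function
$$J(u)=\frac{(1+u)^e}{(1-u^2)(1-qu^2)}.$$
By Lemma 6 and (2), for $d<n$ the number $A_d$ is the coefficient of $u^d$ in
$$\frac1{(1-u)(1-qu)J(u)}=\frac{1-qu^2}{(1-qu)(1+u)^{e-1}}.$$
For odd $q$ this equals $1+(q-1)u/((1+u)(1-qu))$. Expanding gives the stated values, and $A_n=N/e-\sum_{d<n}A_d$.

For $q=3$ the simplex range is $[1,N/2]$. The counts are $1$, $(3^d-(-1)^d)/2$ and $(3^n-(-1)^n)/4-1$, as conjectured.

For $q=5$ it is $[1,N/4]$, and $r(N/2-t)=r(t)$ by (2). At $t=N/4$, the element $x=\alpha^t$ lies in $F$ and $x^2=-1$. Then (3) forces $b=xa$ and $a=xb=-a$, so $r(N/4)=n$. Also $r(N/2)=0$. The counts for ranks $0$, $1\le d<n$ and $n$ are therefore
$$0,\qquad \frac{A_d}2=\frac{5^d-(-1)^d}3,\qquad \frac{A_n+1}2=\frac{5^n-(-1)^n}6,$$
as conjectured. ∎

## 3. The corank as a function on a tree

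### Bundles

Let $E=F(z)$, $w=z+1/z$ and $k=F(w)$. A *point* means a closed point of the $z$-line, and a *place* means a place of $k$. The quadratic Galois extension $E/k$ ramifies exactly at $z=\pm1$. Let $v_0,v_1,v_\alpha$ be the places below $z=0,1,\alpha$. The places $v_0$ and $v_\alpha$ split, and have residue fields $F$ and $K$.

Let $D=\mathrm{End}_k(E)\cong M_2(k)$, and let $\iota\in D$ be $a\mapsto\bar a$. Then $D=E\oplus E\iota$. Writing $(a,b)=a+b\iota$, we have
$$\iota\cdot(a,b)=(\bar b,\bar a),\qquad \det(a,b)=a\bar a-b\bar b.$$
This is also the determinant of right multiplication by $(a,b)$ on the left $E$-space $D$.

For a place $v$, let $O_v\subset k_v$ be its completed local ring and $q_v$ the size of its residue field. Let $S_v$ be the integral closure of $O_v$ in $E\otimes k_v$, and put $R_v=S_v\oplus S_v\iota$. For unramified $v$ we have $R_v=\mathrm{End}_{O_v}(S_v)\cong M_2(O_v)$. With $\mathbb A$ the adeles of $k$, put
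$$\mathcal G=(D\otimes\mathbb A)^\times\cong\mathrm{GL}_2(\mathbb A),\qquad U=\prod_vR_v^\times,\qquad Y=\mathcal G/D^\times\mathbb A^\times .$$
The space $Y$ has a left $\mathcal G$-invariant probability measure $\mu$.

For $g\in\mathcal G$ put $\deg g=\sum_v\deg(v)\operatorname{ord}_v(\det g_v)$. Let $\mathcal E_g$ be the rank-two bundle on the $z$-line with generic fibre $D$ and with lattice $R_vg_v$ above each $v$. It has degree $-2\deg g$. Left multiplication by $\iota$ acts on it, covering $z\mapsto1/z$. Bundles on the projective line split, so
$$\mathcal E_g\cong\mathcal O(\kappa-\deg g)\oplus\mathcal O(-\kappa-\deg g)$$
for a unique integer $\kappa=\kappa(g)\ge0$. We will use the following remark:

$(*)$ *Any twist of $\mathcal E_g$ of degree $-2$ has $h^0=\kappa(g)$.*

The function $\kappa$ descends to $Y$ and is left $U$-invariant. Let $\omega\in\mathcal G$ have component $z-1$ at $v_1$ and $1$ elsewhere. It has degree $1$ and normalizes $R_{v_1}$. Hence $\mathcal E_{\omega g}=\mathcal E_g(-[1])$, and $\kappa(\omega g)=\kappa(g)$.

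### Neighbours

Suppose $v$ splits into points $p,\bar p$. Let $\tau_p\in S_v$ be a uniformizer at $p$ and $1$ at $\bar p$, regarded as an element of $\mathcal G$. In $M_2(O_v)$ it is $\operatorname{diag}(\varpi,1)$, with $\varpi$ a uniformizer.

The lattices $R_vg_v$, up to scalars, are the vertices of the $(q_v+1)$-regular Bruhat–Tits tree [Se, Ch. II]. The *neighbours* of $g$ at $v$ are the elements $\tau_pug$ with $u\in R_v^\times$, taken modulo $U$. They correspond to the lines $\ell$ in the fibre $\mathcal E_g|_p$. The neighbour's bundle consists of the local sections with value in $\ell$ at $p$ and in $\iota\ell$ at $\bar p$. For example, the neighbour $\tau_p$ of $1$ corresponds to the line spanned by $\iota$.

Write $\tau=\tau_0$. The vertices $R_{v_0}\tau^hg_{v_0}$, $0\le h\le m$, form a non-backtracking path. Define
$$\Phi(g)=\kappa(g)\,\kappa(\tau g)\cdots\kappa(\tau^mg),$$
the word of labels along this path. Let $U_m\subset U$ be the stabilizer of the path belonging to $g=1$. Then $\Phi$ is left invariant under $U_m$ and $\omega$. The group $R_{v_0}^\times$ is transitive on non-backtracking paths of length $m$ from the base vertex, so $[U_1:U_m]=q^{m-1}$.

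**Lemma 7.**

(a) If $\kappa(g)=j$, then exactly $\nu(j,j')$ neighbours of $g$ at $v_0$ have $\kappa=j'$.

(b) If $\kappa(g)=\kappa(\tau g)=0$, then $g\in\langle\omega\rangle U_1D^\times$.

*Proof.* Multiplying by a power of $\omega$, assume $\deg g=0$. Let $V=H^0(\mathcal E_g)$, and let $\mathcal E'$ be the neighbour given by $\ell\subset\mathcal E_g|_0$. By $(*)$, its label is $h^0(\mathcal E')$.

(a) Suppose $j\ge1$. The subbundle $\mathcal L\cong\mathcal O(j)$ is unique, hence $\iota$-stable, and $V=H^0(\mathcal L)$. If $\ell=\mathcal L|_0$, then all of $V$ lies in $H^0(\mathcal E')$, and the label is $j+1$. For the other $q$ lines, a section must vanish at $0$ and $\infty$, and the label is $j-1$.

Suppose $j=0$. Evaluation identifies $V$ with the fibre at any rational point. Regarding $\ell$ as a line in $V$, we get $H^0(\mathcal E')=\ell\cap\iota\ell$. Evaluation at $z=1$ gives isomorphisms of $F[\iota]$-modules
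$$V\cong R_{v_1}/(z-1)R_{v_1}\cong F\oplus F\iota.$$
So $V$ has exactly $e$ stable lines, corresponding to $F(1\pm\iota)$. These give label $1$, and the others give label $0$.

(b) The line $\ell\subset V$ defining $\tau g$ is not stable. Write $\ell=F\iota\gamma$, so that $\gamma,\iota\gamma$ is a basis of $V\subset D$. This basis trivializes $\mathcal E_g$, so $R_vg_v=R_v\gamma$ for every $v$. Thus $\gamma\in D^\times$ and $g\gamma^{-1}\in U$. Both $\tau g$ and $\tau\gamma$ are the neighbour given by $\ell$, so $g\gamma^{-1}\in U_1$. ∎

**Lemma 8.** Under $\mu$, the word $\Phi$ has the law (1).

*Proof.* We may replace $g$ by $ug$, with $u$ Haar-random in $R_{v_0}^\times$. For fixed $g$, the word $\Phi(ug)$ lists the labels along a uniformly random non-backtracking path from $g$. Lemma 7(a) then gives (1), with $\pi$ replaced by the law $\pi'$ of $\kappa$.

Since $\mu$ is $\tau$-invariant, $\pi'$ is stationary for the birth-and-death chain $\nu/(q+1)$. Hence $q\pi'_1=e\pi'_0$ and $q\pi'_{j+1}=\pi'_j$ for $j\ge1$. So $\pi'=\pi$. ∎

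### The m-sequence as a set of neighbours

For $x\in K\cup\{\infty\}$, let $g_x$ be the neighbour of $1$ at $v_\alpha$ given by the line $b=xa$ at the point $\alpha$. We choose it with all other components equal to $1$. For $x\in K$, the bundle $\mathcal E_{g_x}$ is the subsheaf of $\mathcal O^2$ defined by (3).

**Lemma 9.** For $x\in K^*$ we have $\kappa(g_x)=\dim H(x)$. Let $\mathfrak d=\sum m_p\,p$ be supported above split places other than $v_\alpha$, and let $B$ be inner with divisor $\mathfrak d-\bar{\mathfrak d}$. Then
$$\kappa\Bigl(\prod_p\tau_p^{m_p}\,g_x\Bigr)=\kappa(g_{B(\alpha)x}).$$
In particular,
$$\Phi(g_{\alpha^t})=c(t)\,c(t+1)\cdots c(t+m).\tag{4}$$

*Proof.* The twist $\mathcal E_{g_x}((n-1)[\infty])$ has degree $-2$, and its space of sections is $H(x)$. So the first claim follows from $(*)$.

The bundle of $\prod\tau_p^{m_p}g_x$ is defined locally by (3), $\operatorname{div}a\ge\mathfrak d$ and $\operatorname{div}b\ge\bar{\mathfrak d}$. Since $B(\alpha^{-1})=B(\alpha)^{-1}$, the map $(a,b)\mapsto(a,Bb)$ is an isomorphism from it onto $\mathcal E_{g_{B(\alpha)x}}(-\mathfrak d)$. For (4), take $B=z^h$ and use Lemma 5. ∎

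## 4. The joint distribution

For split $v$ and left $R_v^\times$-invariant $\phi$, let $T_v\phi(g)$ be the sum of $\phi$ over the neighbours of $g$ at $v$. This is the usual Hecke operator. Let $L_0^2\subset L^2(Y,\mu)$ be the orthogonal complement of the functions $\chi\circ\det$, where $\chi$ runs over the idele class characters with $\chi^2=1$.

**Ramanujan bound** [Dr, MW]. *If $\phi\in L^2_0$ is left $R_v^\times$-invariant, then*
$$\|T_v\phi\|_2\le2\sqrt{q_v}\,\|\phi\|_2.\tag{5}$$

On the cuspidal spectrum this is Drinfeld's theorem. The continuous spectrum is induced from unitary characters and satisfies the same bound. The residual spectrum consists of the functions $\chi\circ\det$.

**Proposition 10.** Let $U'=\prod U'_v$ be an open subgroup of $U_1$. Assume that $U'_v\supset S_v^\times$ for all $v$, and that $U'_v=R_v^\times$ at $v_\alpha$ and at the ramified places. Let $\phi$ be a bounded function on $Y$ of mean zero, left invariant under $U'$ and $\omega$. Then $\phi\in L_0^2$ and
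$$\Bigl|\sum_{x\in K\cup\{\infty\}}\phi(g_x)\Bigr|\le4\,q^{n/2}\,[U_1:U']^{1/2}\,\|\phi\|_2 .$$

*Proof.* We first check that $\det U'_v=O_v^\times$ for all $v$. At unramified places the norm $S_v^\times\to O_v^\times$ is onto. At a ramified place, use
$$\det(a+yz,\;yz)=a^2+ayw\qquad(a\in F^*,\ y\in O_v).$$
For odd $q$, the element $w$ is a unit there. For even $q$, it is a uniformizer and every element of $F$ is a square. In both cases every unit is represented.

Suppose $\chi\circ\det$ is trivial on $U'$ and on $\omega$. Then $\chi$ is everywhere unramified, so it factors through the degree, because $k$ is a rational function field. Since $\deg\omega=1$, we get $\chi=1$. Hence $\phi$ is orthogonal to every nontrivial $\chi\circ\det$ by invariance, and to the constants by assumption. So $\phi\in L^2_0$.

The sum to be bounded is $T_{v_\alpha}\phi(1)$. The function $T_{v_\alpha}\phi$ is constant on the image $\Omega$ of $\langle\omega\rangle U'$ in $Y$. By Lemma 7(b), the set $\{\kappa(g)=\kappa(\tau g)=0\}$ is covered by $[U_1:U']$ translates of $\Omega$. By Lemma 8 it has measure
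$$\Pr(00)=\Bigl(\frac{q-1}{q+1}\Bigr)^e\ge\frac14 .$$
So $\mu(\Omega)\ge1/(4[U_1:U'])$. Finally, (5) gives $|T_{v_\alpha}\phi(1)|^2\mu(\Omega)\le4q^n\|\phi\|_2^2$. ∎

*Proof of Theorem 2.* Apply Proposition 10 with $U'=U_m$ and
$$\phi=\mathbf 1_W\circ\Phi-\Pr(W).\tag{6}$$
By Lemma 8, $\phi$ has mean zero and $\|\phi\|_2^2\le\Pr(W)$. By (4), the terms with $x\in K^*$ sum to $C_W([1,N])-N\Pr(W)$. The terms $x=0,\infty$ contribute at most $2$ in absolute value.

Any word that occurs labels a non-backtracking path. By Lemma 7(a), every factor of (1) is then positive. ∎

## 5. The Kloosterman formula

In this section $q=2$ and $m=3$. The places $v_1$ and $v_0$ are $w=0$ and $w=\infty$. We use the following theorem.

**Modularity and newforms** ([De1, §9], see also [Ul, §3.2]; [Cs]). *A non-isotrivial elliptic curve $X/k$ gives a cuspidal automorphic representation $\Pi$ of $\mathrm{PGL}_2(\mathbb A)$. At a good place $v$, its Hecke eigenvalue is $q_v+1-\#X(\mathbb F_{q_v})$. If $X$ has conductor exponent $a$ at $v$, then the pointwise stabilizer of a non-backtracking path of length $a$ fixes exactly one line in $\Pi_v$. The stabilizer of a shorter path fixes no nonzero vector.*

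*Proof of Theorem 3.*

**Step 1: a newform.** Take $X:y^2+xy=x^3+w$. It has discriminant $w$ and $j$-invariant $1/w$. Its reduction is multiplicative at $v_1$ and good away from $v_0,v_1$. With $s=1/w$, a model at $v_0$ is $y^2+sxy=x^3+s^5$, of discriminant $s^{11}$. Tate's algorithm gives type $\mathrm{II}^*$, and Ogg's formula gives conductor exponent $11-8=3$ [Si, IV.9, IV.11].

For $a\in K^*$, the curve $y^2+xy=x^3+a$ has
$$2^n+1+\sum_{x\ne0}(-1)^{\mathrm{Tr}(x+a/x^2)}=2^n+1+\mathrm{Kl}(a)$$
points over $K$. So the eigenvalue at $v_\alpha$ is $-\mathrm{Kl}(\alpha+\alpha^{-1})$.

At $v_1$, the stabilizer of the adjacent lattices $S_{v_1}\supset\omega S_{v_1}$ contains $R_{v_1}^\times$ and is normalized by $\omega$. Hence the corresponding newform $\varphi\ne0$ is $U_3$-invariant, and $\omega$ acts on it by a sign. After multiplying by $(-1)^{\deg g}$ if necessary, $\varphi$ is $\omega$-invariant and
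$$T_{v_\alpha}\varphi=-\epsilon^n\,\mathrm{Kl}(\alpha+\alpha^{-1})\,\varphi,\tag{7}$$
where $\epsilon=\pm1$ is independent of $n$ and $\alpha$.

Fix the components of $g$ away from $v_0$. Then $\varphi$ is a function on non-backtracking paths of length $3$ in the $3$-regular tree. Summing it over the two extensions of a path of length $2$, at either end, gives zero by the last assertion of the theorem above. So **$\varphi$ changes sign when exactly one end vertex is changed.**

**Step 2: $\varphi$ vanishes unless the middle labels are $00$.** Otherwise the middle vertices have labels $j$ and $j+1$ in some order. Represent them by bundles $\mathcal E\supset\mathcal E'$ respectively. By the proof of Lemma 7, $\mathcal E'$ is given by the line $\mathcal L|_0$, where $\mathcal L\subset\mathcal E$ is an $\iota$-stable line subbundle and $\mathcal Hom(\mathcal E/\mathcal L,\mathcal L)\cong\mathcal O(2j)$.

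This line bundle has a section $\eta$ that commutes with $\iota$ and is nonzero at $0$. For $j=0$, take its unique nonzero section. For $j\ge1$, take $\eta=\sigma+\iota\sigma\iota$, where $\sigma$ vanishes at $\infty$ but not at $0$.

The automorphism $1+\eta$ of $\mathcal E$ commutes with left multiplication by $D$. So it is right multiplication by some $\gamma\in D^\times$. On $\mathcal E|_0$ it fixes $\mathcal L|_0$ and swaps the other two lines. On $\mathcal E'|_0$ it acts trivially, because
$$\eta\,\mathcal E'\subset\mathcal L(-[0]-[\infty])\subset\mathcal E'(-[0]-[\infty]).$$
Thus $\gamma$ preserves the lattices away from $v_0$ and changes exactly one end vertex of the path. Hence $\varphi(g)=\varphi(g\gamma)=-\varphi(g)$, so $\varphi(g)=0$.

**Step 3: evaluation.** By Lemma 7(b), all middle edges labelled $00$ are equivalent. By Lemma 7(a), each has four extensions, labelled $a00b$ with $a,b\in\{0,1\}$. After scaling, therefore, $\varphi(g)=(-1)^{a+b}$ if $\Phi(g)=a00b$, and $\varphi(g)=0$ otherwise.

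For $g\in\{1,g_0,g_\infty\}$, each $\mathcal E_{\tau^hg}$ is the sum of its two coordinate subbundles, which have equal degree. So $\varphi(g)=1$ for these $g$.

Now evaluate (7) at $1$, using (4). There are no runs of length $1$, since $\Pr(101)=0$. A run of length $2$ contributes $1$, and a run of length $\ell\ge3$ contributes $\ell-5$. With $\rho=\sum_\ell\rho_\ell$, we obtain
$$-\epsilon^n\,\mathrm{Kl}(\alpha+\alpha^{-1})=2+A_n-5\rho+4\rho_2=2^{n-1}-5\rho+4\rho_2 .\tag{8}$$

To find $\rho$, let $\delta_j$ count the steps of $c$ from $j+1$ to $j$ in a period. It also counts the steps from $j$ to $j+1$. So $A_{n-j}=\delta_{j-1}+\delta_j$ for $1\le j\le n$, with $\delta_n=0$. Hence
$$\rho=\delta_0=\sum_{j=1}^n(-1)^{j-1}A_{n-j}=\frac{2^{n-1}+(-1)^n}3 .$$
For $n=3$ and $\alpha^3=\alpha+1$, we have $\rho=\rho_2=1$ and $\mathrm{Kl}(\alpha+\alpha^{-1})=\mathrm{Kl}(\alpha^5)=3$. So $\epsilon=-1$, and (8) gives the stated formula.

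**Step 4: the mean square.** Put $Q=2^n$, $\psi=(-1)^{\mathrm{Tr}}$ and $\mathrm{Kl}_h(a)=\sum_{y_1\cdots y_h=a}\psi(y_1+\dots+y_h)$. For $a\ne0$ we use Carlitz's identity $\mathrm{Kl}(a)^2=Q+\mathrm{Kl}_3(a)$ [Ca] and Deligne's bound $|\mathrm{Kl}_h(a)|\le hQ^{(h-1)/2}$ [De2]. The equation $\beta+\beta^{-1}=a\neq0$ has $1+\psi(1/a)$ solutions, so
$$\sum_{\beta\ne0,1}\mathrm{Kl}(\beta+\beta^{-1})^2=Q(Q-2)-1+\mathrm{Kl}_4(1)=Q^2+O(Q^{3/2}).$$
For prime $n$, the number $N$ has fewer than $n$ prime factors, all congruent to $1$ modulo $n$. The proportion of non-primitive $\beta$ is therefore at most $\sum_{i\le n}1/(in)=o(1)$. Each term above is at most $4Q$, so the mean over primitive $\beta$ is $(1+o(1))Q$. ∎

As a check, for $z^5+z^2+1$ and $z^6+z+1$ the Kloosterman sums are $-1$ and $-5$. The formula gives $\rho_2=2$ and $\rho_2=7$, which agree with the rank plots in [LTFZ].

## 6. Short intervals

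For any function $f$ on $K^*$, Fourier expansion of the indicator of $I$ gives
$$\Bigl|\sum_{t\in I}f(\alpha^t)-\frac{|I|}N\sum_xf(x)\Bigr|\le(1+\log N)\max_{\chi\ne1}\Bigl|\sum_xf(x)\chi(x)\Bigr|,\tag{9}$$
where $\chi$ now runs over the characters of $K^*$.

*Proof of Theorem 4(a).* Theorem 1 gives $eA_{n-j}=\pi_jN+O(1)$. By (9) and Lemma 6, it suffices to bound
$$\Sigma_d=\sum_{B\text{ inner},\ \deg B=d}\chi(B(\alpha))\qquad(d<n,\ \chi\ne1).$$
The case $j=0$ then follows by subtraction. If $\chi(-1)\ne1$, then $\Sigma_d=0$, so assume $\chi(-1)=1$.

For a divisor $\mathfrak a$ prime to $\mathfrak m=[\alpha]+[\alpha^{-1}]$, put $\theta(\mathfrak a)=\chi(B(\alpha))$, where $B$ is inner with divisor $\bar{\mathfrak a}-\mathfrak a$. Then $\theta$ is multiplicative and trivial on invariant divisors, and
$$\theta(\operatorname{div}h)=\chi\bigl(h(\alpha^{-1})/h(\alpha)\bigr).$$
So $\theta$ is a ray class character modulo $\mathfrak m$ that is nontrivial in degree zero. By Weil's theorem [Ro, Ch. 9], the series $L(u)=\sum_{\mathfrak a\ge0}\theta(\mathfrak a)u^{\deg\mathfrak a}$ is a polynomial of degree at most $2n-2$, with inverse roots of modulus at most $\sqrt q$.

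Effective divisors of degree less than $n$ are prime to $\mathfrak m$. So the decomposition in §2 shows that $\Sigma_d$ is the coefficient of $u^d$ in $eL(u)/J(u)$.

We finish with Littlewood's argument. Write $\log L(u)=\sum_ib_iu^i/i$. The Euler product gives $|b_i|\le2q^i$, and Weil's theorem gives $|b_i|\le2nq^{i/2}$. Hence, for $0<\varepsilon<1$,
$$|b_i|\le2n^{1-\varepsilon}q^{(1+\varepsilon)i/2}.$$
On the circle $|u|=q^{-1/2-\varepsilon}$ we therefore have $|\log L(u)|=O_\varepsilon(n^{1-\varepsilon})$, while $1/J(u)$ is bounded. Cauchy's estimate gives $\Sigma_d=O_{q,\varepsilon}(q^{(1/2+2\varepsilon)n})$. Since $\varepsilon$ is arbitrary, (a) follows. ∎

*Proof of Theorem 4(b).* Let $\phi$ be as in (6), and put $j=\lfloor(n-m)/4\rfloor$. We may assume that $j$ exceeds any given constant, since otherwise the claim is trivial.

There are $\gg q^j/j$ points of degree $j$, and only $O(q^{j/2})$ of them satisfy $p=\bar p$. Choose a set $\mathcal P$ of $\gg q^j/j$ points of degree $j$ lying above distinct split places. These places differ from $v_0$ and $v_\alpha$. For $p\in\mathcal P$, let $B_p$ be inner with divisor $p-\bar p$. Lemma 9 gives
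$$\phi(\tau_pg_x)=\phi(g_{B_p(\alpha)x}).\tag{10}$$

Let $p\ne p'$ in $\mathcal P$ lie above $v$ and $v'$, and put $\Psi(g)=\phi(\tau_pg)\phi(\tau_{p'}g)$. Averaging over $R_v^\times\times R_{v'}^\times$ and using (5), we get
$$\Bigl|\int\Psi\,d\mu\Bigr|=\frac{|\langle T_v\phi,T_{v'}\phi\rangle|}{(q^j+1)^2}\le4q^{-j}.$$
The function $\Psi$ is invariant under $\omega$ and under
$$U'=U_m\cap\tau_p^{-1}U\tau_p\cap\tau_{p'}^{-1}U\tau_{p'}.$$
This group satisfies the hypotheses of Proposition 10 and has index $q^{m-1}(q^j+1)^2$ in $U_1$. Applying the proposition to $\Psi-\int\Psi\,d\mu$ gives
$$\sum_{x\in K^*}\Psi(g_x)\ll q^{n-j}+q^{(n+m)/2+j}\ll q^{n-j}.\tag{11}$$

For any character $\chi$, trivial or not, let $\Sigma=\sum_{x\in K^*}\chi(x)\phi(g_x)$. By (10),
$$|\mathcal P|\,\Sigma=\sum_{x\in K^*}\chi(x)\sum_{p\in\mathcal P}\chi(B_p(\alpha))\,\phi(\tau_pg_x).$$
Cauchy–Schwarz and (11) give
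$$|\Sigma|^2\le N\Bigl(\frac N{|\mathcal P|}+O(q^{n-j})\Bigr)\ll j\,q^{2n-j}.$$
So $\Sigma=O_q(n^{1/2}q^{(7n+m)/8})$. Now apply (9) and (4). ∎
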